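\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\title[Compact Quotients and the Properness of Moment Maps]{Compact Quotients and the Properness of Moment Maps in Non-Negative Ricci Curvature}
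\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a compact connected Lie group acting by Hamiltonian isometries on a complete K\"ahler manifold of non-negative Ricci curvature.
We prove that the moment map is proper as soon as one of its fibres has a compact connected component.
It then grows at least like a power of the distance, with an exponent depending only on the dimension.
Thus, if one non-empty K\"ahler quotient is compact, then all of them are.
In particular, the moment map of a circle action with compact fixed-point set is proper whenever it has a local extremum, and the moment map of a complete toric K\"ahler manifold of non-negative Ricci curvature is always proper.
The proof combines heat-kernel estimates with a regularised K\"ahler cut, whose potential is non-negative and has Laplacian bounded above by the dimension.
\end{abstract}

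\maketitle

\section{Introduction}

Much of the theory of Hamiltonian actions on compact symplectic manifolds survives in the non-compact case, provided that the moment map is proper.
The fibres remain connected and the convexity theorem holds \cite{LMTW}, symplectic cutting produces compact spaces \cite{Lerman}, and there is a geometric quantisation with finite multiplicities \cite{Weitsman, MaZhang}.
Properness, however, is a condition at infinity, and it is usually verified from an explicit description of the space.
In this paper, we show that on a complete K\"ahler manifold of non-negative Ricci curvature it can be read off from a single fibre.

The problem of deducing properness from the Ricci curvature goes back to the 2005 Banff workshop on moment maps \cite{JHKLM} where, as we recall it, it was raised by Bielawski.
For a circle action with compact fixed-point set on such a manifold, it asks whether a moment map that is bounded on one side must be proper.
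(This wording is ours, and we have not been able to compare it with the original.)
We give an affirmative answer whenever the moment map attains its bound, which is a necessary condition for properness, and we extend the answer to all compact connected groups.
We do not decide whether the bound is always attained.

In complex dimension one, the moment map of a rotation measures the area of a geodesic disc, so the statement reduces to the theorem of Calabi and Yau that a complete non-compact manifold of non-negative Ricci curvature has infinite volume \cite{Yau}.
In higher dimensions, the earlier results known to us rely on additional structure.
Sjamaar characterises properness in terms of the zero fibre for affine varieties in a unitary representation \cite[\S4]{Sjamaar}.
Harada and Proudfoot deduce properness of the fibre-rotation moment map of a hypertoric variety from compactness of its minimum set \cite[Proposition~1.3 and the following remark]{HaradaProudfoot}, and Hitchin proves properness for Higgs-bundle moduli by gauge theory \cite{Hitchin}.
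For a shrinking K\"ahler--Ricci soliton, properness of the potential follows from the soliton equation \cite{CaoZhou}.
On general complete K\"ahler manifolds, Munteanu and Wang use a moment map with an isolated minimum to prove Liouville theorems \cite{MunteanuWang}.

Let $M$ be a complete connected K\"ahler manifold of complex dimension $n$ and non-negative Ricci curvature, and let a compact connected Lie group $G$ act on $M$ by holomorphic isometries with equivariant moment map $\Psi$.
Our main result, Theorem~\ref{thm:main}, states that $\Psi$ is proper if and only if some fibre of $\Psi$ has a compact connected component.
In that case, for any base point $o \in M$, there is a constant $C$ such that
\[
	d(o , x) \leq C \big( 1 + |\Psi(x)| \big)^{q} \qquad \text{for every } x \in M,
\]
where $q$ depends only on $n$.
We assume no bound on the full curvature tensor, no non-collapsing, and no finiteness of the topology, and the action need not extend to the complexification of $G$.
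Corollary~\ref{cor:extremum} contains the statement for circle actions, and Corollary~\ref{cor:toric} treats toric manifolds.

The main tool is a smooth approximation to the operation of cutting $M$ along $\{ |\Psi| = b \}$.
It consists of a \textbf{cutting map} $P : M \to M$, which moves points towards $\{ |\Psi| \leq b \}$ along complexified orbits, and a \textbf{cut potential} $E : M \to \RR$.
Proposition~\ref{prop:cut} shows, without any curvature hypothesis, that
\[
	E \geq 0, \qquad |\nabla (u \circ P)|^{2} \leq 2 (n - \Delta E)
\]
for every invariant $1$-Lipschitz function $u$.
The ingredients of this construction are classical: the Kempf--Ness function \cite{KempfNess, Mundet}, the minimum principle of Kiselman and Loeb \cite{Kiselman, Loeb}, and the description of K\"ahler quotients and cuts by potentials \cite{HeinznerHuckleberry, BGL}.

We apply the construction at two levels.
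At level zero, the Ricci bound forces $E$ to grow at most quadratically on average, which limits the time that a typical gradient line of $|\Psi|$ can spend above a given level.
If a sub-level set of $|\Psi|$ were much longer than a slightly lower one, then the gradient lines from its distant points would violate this limit.
That alone is no contradiction, since those points might occupy very little volume.
However, the cutting map at the higher level is Lipschitz on average, and so it carries a definite proportion of a large ball to such points.
Comparing the two estimates proves the theorem.

\subsection*{Organisation}

Section~\ref{sec:hamiltonian} sets up the local complexification of the action and its Kempf--Ness function.
Section~\ref{sec:cutting} constructs the cutting maps and cut potentials, and Section~\ref{sec:estimates} estimates them on geodesic balls.
Section~\ref{sec:properness} proves the main theorem and gives its consequences, together with examples concerning the hypotheses.
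Section~\ref{sec:conclusion} records what remains open.

\section{Hamiltonian K\"ahler Manifolds}
\label{sec:hamiltonian}

This section fixes our conventions and recalls the Kempf--Ness function.
Since the gradient flows of the moment map are not assumed to be complete, we keep track of their domains.
No curvature hypothesis is made until Section~\ref{sec:estimates}.

\subsection{Moment-Map Conventions}

Let $(M , g , J , \omega)$ be a complete connected K\"ahler manifold of complex dimension $n \geq 1$, with $\omega = g(J\,\cdot\, , \cdot\,)$.
We set $d^{c}F := -dF \circ J$, so that the Riemannian Laplacian is
\begin{equation}
	\label{eqn:laplacian}
	\Delta F = \sum\nolimits_{j = 1}^{n} dd^{c}F(e_{j} , Je_{j})
\end{equation}
for any orthonormal frame $e_{1} , Je_{1} , \ldots , e_{n} , Je_{n}$.

Let a compact connected Lie group $G$ act on $M$ by holomorphic isometries, and identify $\mfg^{\ast}$ with $\mfg$ by an invariant inner product.
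Write $X_{\xi}$ for the vector field generated by $\xi \in \mfg$, and put $X_{\xi + i\xi'} := X_{\xi} + JX_{\xi'}$.
We assume that there is an equivariant moment map $\Psi : M \to \mfg$, whose components $\Psi_{\xi} := \langle \Psi , \xi \rangle$ satisfy $d\Psi_{\xi} = -\iota_{X_{\xi}}\omega$.
Then
\begin{equation}
	\label{eqn:moment}
	V_{\xi} := \nabla \Psi_{\xi} = -JX_{\xi}, \qquad
	d\Psi_{\xi'}(X_{\xi}) = -\Psi_{[\xi , \xi']}.
\end{equation}
If a real holomorphic vector field $X$ preserves a function $F$, then Cartan's formula gives
\begin{equation}
	\label{eqn:cartan}
	\iota_{X} \, dd^{c}F = d \big( dF(JX) \big).
\end{equation}
Finally, if $\gamma : [0 , s] \to M$ satisfies $\dot{\gamma} = -\nabla f$ for a smooth function $f$, then the Cauchy--Schwarz inequality gives
\begin{equation}
	\label{eqn:length}
	\length(\gamma)^{2} \leq s \big( f(\gamma(0)) - f(\gamma(s)) \big).
\end{equation}

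\subsection{The Kempf--Ness Function}

For $\eta \in \mfg$, let $\phi^{\eta}_{s}$ be the local flow of $-V_{\eta} = X_{i\eta}$.
For $y \in M$, the set $D_{y}$ of those $\eta$ for which $\phi^{\eta}_{1}(y)$ is defined is open and star-shaped about the origin.
Using the polar decomposition of the complexification $G_{\CC}$, define the open set
\[
	\mcU := \{ (y , k \exp(i\eta)) \mid y \in M ,\ k \in G ,\ \eta \in D_{y} \} \subseteq M \times G_{\CC}.
\]
The projection $\pr : \mcU \to M$ has connected fibres.
The \textbf{action map} $A : \mcU \to M$ and the \textbf{Kempf--Ness function} $W : \mcU \to \RR$ are
\[
	A(y , k\exp(i\eta)) := k \cdot \phi^{\eta}_{1}(y), \qquad
	W(y , k\exp(i\eta)) := \int_{0}^{1} \Psi_{\eta}(\phi^{\eta}_{s}(y)) \, ds.
\]
We let $G$ act on $\mcU$ by left translation in the second factor, so that $A$ is equivariant and $W$ is invariant.
For $\zeta \in \mfg_{\CC}$, let $Y_{\zeta}$ be the vector field on $\mcU$ generating left translation by $\exp(t\zeta)$.
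These fields span the tangent spaces to the fibres of $\pr$, and $[Y_{\zeta} , Y_{\zeta'}] = -Y_{[\zeta , \zeta']}$.

\begin{lemma}
	\label{lemma:kempf-ness}
	The map $A$ is holomorphic, and for every $\xi \in \mfg$ we have
	\[
		dW(Y_{i\xi}) = \Psi_{\xi} \circ A, \qquad
		A^{\ast}\omega = \pr^{\ast}\omega - dd^{c}W.
	\]
\end{lemma}

\begin{proof}
	The fields $X_{\zeta}$ are real holomorphic, so $A$ is real-analytic, and it is holomorphic in $y$.
	For fixed $y$, it agrees near the identity of $G_{\CC}$ with the local holomorphic action integrating $\zeta \mapsto X_{\zeta}$.
	By the identity theorem, it is holomorphic on the whole fibre of $\pr$.
	Hence $A$ is holomorphic, and equivariance gives $dA(Y_{\zeta}) = X_{\zeta}$.

	On a fibre of $\pr$, define a one-form $\alpha$ by $\alpha(Y_{\xi}) = 0$ and $\alpha(Y_{i\xi}) = \Psi_{\xi} \circ A$.
	Clearly $d\alpha(Y_{\xi} , Y_{\xi'}) = 0$ and, suppressing composition with $A$, equation \eqref{eqn:moment} gives
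	\begin{align*}
		d\alpha(Y_{\xi} , Y_{i\xi'}) &= d\Psi_{\xi'}(X_{\xi}) + \Psi_{[\xi , \xi']} = 0, \\
		d\alpha(Y_{i\xi} , Y_{i\xi'}) &= -g(V_{\xi} , V_{\xi'}) + g(V_{\xi'} , V_{\xi}) = 0.
	\end{align*}
	Thus $\alpha$ is closed and descends to the quotient $D_{y}$ of the fibre by $G$.
	Its primitive along rays from the origin is $W$, which proves the first formula.

	For the second, put $\tau := A^{\ast}\omega - \pr^{\ast}\omega + dd^{c}W$.
	By \eqref{eqn:cartan} and the first formula, $\iota_{Y_{\xi}}\tau = 0$, and since $\tau$ has type $(1 , 1)$, also $\iota_{Y_{i\xi}}\tau = 0$.
	Being closed, $\tau$ is therefore pulled back from $M$.
	It restricts to zero on $M \times \{1\}$, where $A = \pr$ and $W = 0$, and hence $\tau = 0$.
\end{proof}

\section{Regularised Cutting}
\label{sec:cutting}

Sliding a point along its complexified orbit until it reaches $\{ |\Psi| \leq b \}$ need not define a map on all of $M$, since some orbits never reach this set.
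We avoid the difficulty by subtracting a strictly convex penalty from the Kempf--Ness function.
Equivalently, we form a K\"ahler quotient of $M \times G_{\CC}$, with $G_{\CC}$ playing the part of the auxiliary line in Lerman's construction.

\subsection{Cutting Maps and Cut Potentials}

Fix $b \geq 0$ and $\eps > 0$, and define $\kappa : \mfg \to \RR$ by
\[
	\kappa(\eta) := b \big( \sqrt{|\eta|^{2} + \eps^{2}} - \eps \big) + \frac{\eps}{2}|\eta|^{2},
\]
so that
\begin{equation}
	\label{eqn:grad-kappa}
	\nabla\kappa(\eta) = \Big( \frac{b}{\sqrt{|\eta|^{2} + \eps^{2}}} + \eps \Big) \eta.
\end{equation}
We also regard $\kappa$ as the $G$-bi-invariant function $k\exp(i\eta) \mapsto \kappa(\eta)$ on $G_{\CC}$, and hence as a function on $\mcU$.
On $G_{\CC}$, the function $|\eta|$ is plurisubharmonic, and $|\eta|^{2}$ is smooth and strictly plurisubharmonic \cite{AzadLoeb, GuilleminStenzel}.
Since $t \mapsto \sqrt{t^{2} + \eps^{2}}$ is convex and increasing for $t \geq 0$, it follows that $dd^{c}\kappa$ is a K\"ahler form on $G_{\CC}$.
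Therefore,
\begin{equation}
	\label{eqn:Omega}
	\Omega := A^{\ast}\omega + dd^{c}\kappa = \pr^{\ast}\omega - dd^{c}(W - \kappa)
\end{equation}
is an invariant K\"ahler form on $\mcU$.
By \eqref{eqn:cartan}, it has the equivariant moment map $m$ with components $m_{\xi} = d(W - \kappa)(Y_{i\xi})$, and we claim that
\begin{equation}
	\label{eqn:m}
	m(y , \exp(i\eta)) = \Psi(\phi^{\eta}_{1}(y)) - \nabla\kappa(\eta).
\end{equation}
Indeed, bi-invariance shows that the vector representing $\xi \mapsto d\kappa(Y_{i\xi})$ at $\exp(i\eta)$ is fixed by $\Ad(\exp t\eta)$, so it commutes with $\eta$.
It can thus be computed by pairing with those $\xi$ that commute with $\eta$.
For these, $\exp(it\xi)\exp(i\eta) = \exp(i(\eta + t\xi))$, and the vector is $\nabla\kappa(\eta)$.

\begin{lemma}
	\label{lemma:eta}
	For every $y \in M$, there is a unique $\eta(y) \in D_{y}$ with $m(y , \exp(i\eta(y))) = 0$, and it depends smoothly on $y$.
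	Writing $\eta = \eta(y)$ and $x = \phi^{\eta}_{1}(y)$, we have
	\begin{equation}
		\label{eqn:a-priori}
		\Psi_{\eta}(x) \geq 0, \qquad
		|\nabla\kappa(\eta)| \leq |\Psi(y)|, \qquad
		d(y , x)^{2} \leq |\Psi(y)| \, |\eta|.
	\end{equation}
\end{lemma}

\begin{proof}
	Fix $y$, and let $\Sigma \subseteq [0 , 1] \times D_{y}$ be the set of solutions $(t , \eta)$ of
	\begin{equation}
		\label{eqn:homotopy}
		t \, \Psi(\phi^{\eta}_{1}(y)) - \nabla\kappa(\eta) = 0.
	\end{equation}
	For $t = 0$, the only solution is $\eta = 0$.
	Given a solution with $t > 0$, put $x = \phi^{\eta}_{1}(y)$.
	Since $\Psi_{\eta}$ decreases along the flow, \eqref{eqn:grad-kappa} gives
	\[
		0 \leq |\nabla\kappa(\eta)| \, |\eta| = t \, \Psi_{\eta}(x) \leq t \, \Psi_{\eta}(y) \leq |\Psi(y)| \, |\eta|.
	\]
	In particular, $\eps|\eta| \leq |\nabla\kappa(\eta)| \leq |\Psi(y)|$.
	By \eqref{eqn:length}, the squared length of the flow line from $y$ to $x$ is at most $|\Psi(y)| \, |\eta|$.
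	This proves \eqref{eqn:a-priori}.
	As $M$ is complete, it also confines all these flow lines to one compact set, so a limit of solutions again has $\eta \in D_{y}$.
	Thus $\Sigma$ is compact.

	We next check that the $\eta$-derivative of the left-hand side of \eqref{eqn:homotopy} is invertible along $\Sigma$.
	For $t = 0$, this is the positivity of the Hessian of $\kappa$.
	For $t > 0$, the left-hand side is $t$ times the moment map \eqref{eqn:m} formed with $\kappa / t$ in place of $\kappa$.
	At a zero of this moment map, its differential annihilates the $Y_{\xi}$ by equivariance.
	It is injective on the span of the $Y_{i\xi}$, since $dm_{\xi}(Y_{i\xi}) = -\Omega(Y_{\xi} , JY_{\xi}) < 0$ for $\xi \neq 0$.
	The slice $\exp(i\mfg)$ is complementary to the $G$-orbits in $G_{\CC}$, so the derivative is invertible.

	It follows that $\Sigma \to [0 , 1]$ is a finite covering, and it has one sheet over $t = 0$.
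	This gives existence and uniqueness at $t = 1$, and the implicit function theorem gives smoothness.
\end{proof}

\begin{definition}
	Let $\sigma(y) := (y , \exp(i\eta(y)))$.
	The \textbf{cutting map} and the \textbf{cut potential} at level $b$, with parameter $\eps$, are
	\[
		P_{b , \eps} := A \circ \sigma : M \longrightarrow M, \qquad
		E_{b , \eps} := (W - \kappa) \circ \sigma : M \longrightarrow \RR.
	\]
\end{definition}

\subsection{Properties of the Cut Potential}

The following proposition contains all the K\"ahler geometry used in the rest of the proof.

\begin{proposition}
	\label{prop:cut}
	Write $P = P_{b , \eps}$ and $E = E_{b , \eps}$.
	Then:
	\begin{enumerate}[(i)]
		\item $E \geq 0$ on $M$, $E = 0$ on $\Psi^{-1}(0)$, and $|\Psi \circ P| \leq b + \sqrt{2\eps E}$;
		\item as $\eps \to 0$, we have $E(y) \to 0$ and $d(y , P(y)) \to 0$, uniformly on compact subsets of $\{ |\Psi| < b \}$;
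		\item $\Delta E \leq n$ and, for every $G$-invariant $1$-Lipschitz function $u$ on $M$,
		\[
			|\nabla (u \circ P)|^{2} \leq 2 (n - \Delta E) \qquad \text{almost everywhere};
		\]
		\item $dE(V_{\xi}) = \Psi_{\xi} - \Psi_{\xi} \circ P$ for every $\xi \in \mfg$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Fix $y \in M$, and put $\eta = \eta(y)$ and $x = P(y)$, so that $\Psi(x) = \nabla\kappa(\eta)$.
	Monotonicity of $\Psi_{\eta}$ along the flow gives
	\[
		\langle \nabla\kappa(\eta) , \eta \rangle - \kappa(\eta) \leq E(y) \leq |\Psi(y)| \, |\eta|.
	\]
	The first summand of $\kappa$ is convex and vanishes at the origin, so the left-hand side is at least $\tfrac{\eps}{2}|\eta|^{2}$.
	Hence $E(y) \geq 0$ and $|\Psi(x)| \leq b + \eps|\eta| \leq b + \sqrt{2\eps E(y)}$, while the right-hand side vanishes when $\Psi(y) = 0$.
	This proves (i).

	If $|\Psi(y)| \leq b' < b$, then \eqref{eqn:grad-kappa} and \eqref{eqn:a-priori} give $|\eta| \leq \eps b' / \sqrt{b^{2} - b'^{2}}$.
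	Both $E(y)$ and $d(y , x)^{2}$ are at most $b'|\eta|$, which proves (ii).

	For (iii), observe that $d(W - \kappa)$ annihilates every $Y_{\zeta}$ at $\sigma(y)$, by invariance and because $m = 0$ there.
	Thus
	\begin{equation}
		\label{eqn:envelope}
		d(W - \kappa) = \pr^{\ast}dE \qquad \text{on } T_{\sigma(y)}\mcU.
	\end{equation}
	Since $\pr$ is holomorphic, the same identity holds with $d^{c}$ in place of $d$.
	Pulling it back by $\sigma$, differentiating, and using \eqref{eqn:Omega}, we obtain
	\[
		\sigma^{\ast}\Omega = \omega - dd^{c}E.
	\]
	Let $H \subseteq T_{\sigma(y)}\mcU$ be the $\Omega$-orthogonal complement of the tangent space to the fibre of $\pr$.
	It is a complex subspace, so the lift $v \mapsto \tilde{v}$ from $T_{y}M$ to $H$ is complex-linear.
	The kernel of $dm$ at $\sigma(y)$ is the direct sum of $H$ and the tangent space to the $G$-orbit, and the latter is $\Omega$-orthogonal to the whole kernel.
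	As $m \circ \sigma = 0$, we have $d\sigma(v) = \tilde{v} + Y_{\xi(v)}$ for some $\xi(v) \in \mfg$, and therefore
	\begin{equation}
		\label{eqn:positivity}
		(\omega - dd^{c}E)(v , Jv) = \Omega(\tilde{v} , J\tilde{v}) \geq |dA(\tilde{v})|^{2}.
	\end{equation}
	By \eqref{eqn:laplacian}, this gives $\Delta E \leq n$.

	Now suppose that the locally Lipschitz function $u \circ P$ is differentiable at $y$, and let $\gamma$ be a curve with initial velocity $v$.
	The curve $\exp(-t\xi(v)) \cdot P(\gamma(t))$ has initial velocity $dA(\tilde{v})$, and $u$ takes the same values on it as on $P(\gamma(t))$.
	Hence $|d(u \circ P)(v)| \leq |dA(\tilde{v})|$.
	Summing \eqref{eqn:positivity} over the frame $e_{1} , Je_{1} , \ldots , e_{n} , Je_{n}$ completes the proof of (iii).

	For (iv), put $x_{s} = \phi^{\eta}_{s}(y)$ and write $\Ad(\exp(is\eta))\xi = \xi_{1}(s) + i\xi_{2}(s)$, so that $\dot{\xi}_{1} = [\xi_{2} , \eta]$.
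	The holomorphic map $\phi^{\eta}_{s}$ carries $X_{\xi}$ to $X_{\xi_{1} + i\xi_{2}}$, and hence carries $V_{\xi}$ to $V_{\xi_{1}} + X_{\xi_{2}}$.
	By \eqref{eqn:envelope}, we may differentiate $E$ with $\eta$ held fixed, and \eqref{eqn:moment} gives
	\[
		dE(V_{\xi})
		= \int_{0}^{1} \big( g(V_{\eta} , V_{\xi_{1}}) - \Psi_{[\xi_{2} , \eta]} \big)(x_{s}) \, ds
		= -\int_{0}^{1} \frac{d}{ds} \Psi_{\xi_{1}(s)}(x_{s}) \, ds.
	\]
	This equals $\Psi_{\xi}(y) - \langle \Psi(x) , \xi_{1}(1) \rangle$.
	Since $\Psi(x)$ is a multiple of $\eta$ and $\langle \eta , \xi_{1}(s) \rangle$ is constant, the last term is $\Psi_{\xi}(x)$.
\end{proof}

\section{Averaged Estimates on Geodesic Balls}
\label{sec:estimates}

From now on, $M$ has non-negative Ricci curvature.
We turn the pointwise inequalities of Proposition~\ref{prop:cut} into estimates on balls of arbitrary radius.
The symbol $\fint$ denotes an average with respect to the Riemannian volume, and the constants $C_{0} , C_{1} , C_{2} \geq 1$ depend only on $n$.

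\subsection{A Heat-Kernel Estimate}

We use three standard consequences of the Ricci bound; see \cite[Chapter~5]{SaloffCoste}.
The first is the Bishop--Gromov inequality
\begin{equation}
	\label{eqn:doubling}
	\vol B(x , \lambda r) \leq \lambda^{2n} \vol B(x , r), \qquad \lambda \geq 1.
\end{equation}
The second is Buser's Poincar\'e inequality \cite{Buser}: if $f$ is locally Lipschitz and has average $f_{B}$ on $B = B(x , r)$, then
\begin{equation}
	\label{eqn:poincare}
	\fint_{B} |f - f_{B}| \leq C_{0} \, r \Big( \fint_{B} |\nabla f|^{2} \Big)^{1/2}.
\end{equation}
The third is the Li--Yau lower bound for the heat kernel \cite{LiYau}:
\begin{equation}
	\label{eqn:li-yau}
	p_{s}(x , y) \geq \frac{1}{C_{0} \vol B(x , r)} \qquad \text{for } y \in B(x , r) \text{ and } r^{2} \leq s \leq 2r^{2}.
\end{equation}

\begin{lemma}
	\label{lemma:heat}
	Let $E \geq 0$ be a smooth function on $M$ with $\Delta E \leq n$.
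	Then, for every $x \in M$ and $r > 0$,
	\[
		\fint_{B(x , r)} E + r^{2} \fint_{B(x , r)} (n - \Delta E) \leq C_{1} \big( E(x) + r^{2} \big).
	\]
\end{lemma}

\begin{proof}
	Let $D$ be a smooth bounded domain containing $x$, and let $p^{D}_{s} = p^{D}_{s}(x , \cdot\,)$ be its Dirichlet heat kernel.
	On $\partial D$, this kernel vanishes and has non-positive outward derivative.
	Since $E \geq 0$ and $\int_{D} p^{D}_{s} \leq 1$, Green's formula gives
	\[
		\frac{d}{ds} \int_{D} p^{D}_{s} E \leq \int_{D} p^{D}_{s} \Delta E \leq n - \int_{D} p^{D}_{s} (n - \Delta E).
	\]
	Integrating over $0 \leq s \leq 2r^{2}$ and letting $D$ exhaust $M$, we obtain by monotone convergence
	\[
		\int_{M} p_{2r^{2}}(x , \cdot\,) E + \int_{0}^{2r^{2}} \!\! \int_{M} p_{s}(x , \cdot\,) (n - \Delta E) \, ds \leq E(x) + 2nr^{2}.
	\]
	Both integrands are non-negative, so \eqref{eqn:li-yau} gives the result with $C_{1} = 2nC_{0}$.
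\end{proof}

\subsection{The Cutting Map at a Positive Level}

The cutting map may stretch some regions by a large factor as $\eps \to 0$.
On balls centred in $\{ |\Psi| < b \}$, however, it is Lipschitz on average, with a constant independent of the level.

\begin{proposition}
	\label{prop:lipschitz}
	Suppose that $|\Psi(x)| < b$, and let $B = B(x , r)$.
	Let $u$ be a $G$-invariant $1$-Lipschitz function, and put $u_{\eps} := u \circ P_{b , \eps}$.
	Then
	\begin{equation}
		\label{eqn:lipschitz}
		\limsup_{\eps \to 0} \fint_{B} |\nabla u_{\eps}|^{2} \leq 2C_{1}, \qquad
		\limsup_{\eps \to 0} \fint_{B} |u_{\eps} - u(x)| \leq C_{2} \, r.
	\end{equation}
	Moreover, for every $b' > b$,
	\begin{equation}
		\label{eqn:level}
		\lim_{\eps \to 0} \vol \{ y \in B \mid |\Psi(P_{b , \eps}(y))| \geq b' \} = 0.
	\end{equation}
\end{proposition}

\begin{proof}
	By Proposition~\ref{prop:cut}(ii), we have $E_{b , \eps}(x) \to 0$.
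	Lemma~\ref{lemma:heat} and Proposition~\ref{prop:cut}(iii) then give the first inequality in \eqref{eqn:lipschitz}, and show that $\int_{B} E_{b , \eps}$ remains bounded.
	On the set in \eqref{eqn:level}, Proposition~\ref{prop:cut}(i) gives $E_{b , \eps} \geq (b' - b)^{2} / (2\eps)$, so its volume tends to zero.

	For the second inequality, we use the usual telescoping argument.
	Put $B_{k} = B(x , 2^{-k}r)$, and let $\bar{u}_{\eps , k}$ be the average of $u_{\eps}$ on $B_{k}$.
	The first inequality applied to $B_{k}$, together with \eqref{eqn:poincare}, gives
	\[
		\limsup_{\eps \to 0} \fint_{B_{k}} |u_{\eps} - \bar{u}_{\eps , k}| \leq C_{0}\sqrt{2C_{1}} \, 2^{-k}r.
	\]
	By \eqref{eqn:doubling}, the upper limit of $|\bar{u}_{\eps , k + 1} - \bar{u}_{\eps , k}|$ is at most $4^{n}$ times the right-hand side.
	Choose $l$ such that the closure of $B_{l}$ lies in $\{ |\Psi| < b \}$.
	There $u_{\eps} \to u$ uniformly, so the upper limit of $|\bar{u}_{\eps , l} - u(x)|$ is at most $r$.
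	Adding these finitely many estimates proves the claim, with $C_{2} = 1 + (1 + 2 \cdot 4^{n}) C_{0}\sqrt{2C_{1}}$.
\end{proof}

\subsection{The Cut Potential at Level Zero}

A \textbf{descent path} is a piecewise $C^{1}$ curve $\gamma : [0 , S] \to M$, together with a bounded piecewise-continuous function $\xi : [0 , S] \to \mfg$, such that $\dot{\gamma}(s) = -V_{\xi(s)}(\gamma(s))$.
Its \textbf{work} is
\[
	w(\gamma) := \int_{0}^{S} \langle \Psi(\gamma(s)) , \xi(s) \rangle \, ds,
\]
which is additive under concatenation.

\begin{proposition}
	\label{prop:work}
	Let $\mcE := \liminf_{j \to \infty} E_{0 , 1/j} : M \to [0 , \infty]$.
	Then every descent path starting at $y$ has work at most $\mcE(y)$.
	Furthermore, if $\Psi(o) = 0$, then
	\begin{equation}
		\label{eqn:quadratic}
		\fint_{B(o , r)} \mcE \leq C_{1} r^{2} \qquad \text{for every } r > 0.
	\end{equation}
\end{proposition}

\begin{proof}
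	Since $E_{0 , \eps}(o) = 0$, the estimate \eqref{eqn:quadratic} follows from Lemma~\ref{lemma:heat} and Fatou's lemma.

	For the first assertion, we may assume that $\mcE(y)$ is finite, and we let $\eps \to 0$ along a sequence for which $E_{0 , \eps}(y) \to \mcE(y)$.
	Given a descent path from $y$, put $e_{\eps}(s) := E_{0 , \eps}(\gamma(s))$ and $\hat{e}_{\eps} := \max e_{\eps}$.
	By Proposition~\ref{prop:cut}(i) and (iv),
	\begin{equation}
		\label{eqn:ode}
		\big| e_{\eps}'(s) + \langle \Psi(\gamma(s)) , \xi(s) \rangle \big| \leq |\xi(s)| \sqrt{2\eps \hat{e}_{\eps}}.
	\end{equation}
	With $L = \int_{0}^{S} |\xi| \, ds$ and $L' = \int_{0}^{S} |\langle \Psi(\gamma) , \xi \rangle| \, ds$, it follows that
	\[
		\hat{e}_{\eps} \leq e_{\eps}(0) + L' + L\sqrt{2\eps\hat{e}_{\eps}},
	\]
	so $\hat{e}_{\eps}$ remains bounded.
	Integrating \eqref{eqn:ode} now gives
	\[
		0 \leq e_{\eps}(S) \leq e_{\eps}(0) - w(\gamma) + L\sqrt{2\eps\hat{e}_{\eps}},
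	\]
	and the right-hand side tends to $\mcE(y) - w(\gamma)$.
\end{proof}

\section{Properness of the Moment Map}
\label{sec:properness}

We first treat the zero fibre, showing that some sub-level set of $|\Psi|$ is bounded and that boundedness passes from each level to a fixed multiple of it.
The general case then follows by the shifting trick.
In the first two subsections, $o$ is a point with $\Psi(o) = 0$, and we write
\[
	\rho(x) := d(x , G \cdot o), \qquad
	R(a) := \sup \{ \rho(x) \mid |\Psi(x)| < a \} \in [0 , \infty]
\]
for $a > 0$.
The function $\rho$ is $G$-invariant and $1$-Lipschitz.

\subsection{Small Sub-Level Sets}

Compactness of part of the zero fibre is a local condition, and the next lemma draws a global conclusion from it.

\begin{lemma}
	\label{lemma:start}
	Suppose that $o$ lies in a compact, relatively open subset $Q$ of $\Psi^{-1}(0)$.
	Then $R(\delta) < \infty$ for some $\delta > 0$.
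\end{lemma}

\begin{proof}
	Choose a compact neighbourhood $N$ of $Q$ with $N \cap \Psi^{-1}(0) = Q$, and then $\delta > 0$ such that $|\Psi| > 2\delta$ on $\partial N$.
	The set $\{ |\Psi| \leq 2\delta \}$ is the disjoint union of its part $K$ inside $N$, which is compact, and its part $K'$ outside $N$, which is closed.
	Both parts are invariant, since $G$ is connected.

	It suffices to show that $\{ |\Psi| < \delta \} \subseteq N$, so suppose that $|\Psi(x)| < \delta$ and $x \notin N$.
	Put $d_{0} := d(K , K') > 0$ and $u := \min\{ d(\,\cdot\, , K) , d_{0} \}$, and let $B$ be a ball centred at $o$ and containing $x$.
	By \eqref{eqn:lipschitz}, the functions $u_{\eps} = u \circ P_{\delta , \eps}$ are bounded in $W^{1 , 2}(B)$ as $\eps \to 0$.
	A subsequence therefore converges weakly and almost everywhere to some $u_{0} \in W^{1 , 2}(B)$.

	By \eqref{eqn:level} with $b' = 2\delta$, the function $u_{0}$ takes only the values $0$ and $d_{0}$ almost everywhere.
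	Its weak gradient thus vanishes, and it is constant because $B$ is connected.
	However, Proposition~\ref{prop:cut}(ii) shows that $u_{0} = 0$ near $o$ and $u_{0} = d_{0}$ near $x$, a contradiction.
\end{proof}

\subsection{Growth of Sub-Level Sets}

We now compare the estimates at level zero and at a positive level.

\begin{proposition}
	\label{prop:growth}
	There is a constant $\theta > 0$, depending only on $n$, such that
	\[
		R \big( (1 + \theta)a \big) \leq 4 R(a) \qquad \text{for every } a > 0.
	\]
\end{proposition}

\begin{proof}
	Set
	\[
		c := \frac{1}{8C_{2}}, \qquad
		\theta := \frac{1}{1024 \, C_{1}} \Big( \frac{c}{3} \Big)^{2n}, \qquad
		b := (1 + \theta)a.
	\]
	Suppose, for a contradiction, that there is a point $x$ with $|\Psi(x)| < b$ and $\ell := \rho(x) > 4R(a)$.
	After moving $x$ within its orbit, we may assume that $d(o , x) = \ell$.
	By the definition of $R(a)$,
	\begin{equation}
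		\label{eqn:outside}
		|\Psi| \geq a \qquad \text{on } \{ \rho \geq \ell / 4 \}.
	\end{equation}

	We first move a definite proportion of the ball $B := B(x , c\ell)$ to distant points of low level.
	Apply Proposition~\ref{prop:lipschitz} with $u = \rho$, and fix $\eps$ so small that $P = P_{b , \eps}$ satisfies
	\[
		\fint_{B} |\rho \circ P - \ell| \leq 2C_{2} c\ell = \frac{\ell}{4}
	\]
	and that $|\Psi \circ P| \geq (1 + 2\theta)a$ on at most a quarter of the volume of $B$.
	By Markov's inequality, $\rho \circ P < \ell / 2$ on at most half of the volume of $B$.
	Hence the set
	\[
		B' := \{ y \in B \mid \rho(P(y)) \geq \ell / 2 ,\ |\Psi(P(y))| < (1 + 2\theta)a \}
	\]
	satisfies $\vol B' \geq \tfrac{1}{4} \vol B$.

	Next, we bound $\mcE$ from below at each $y \in B'$.
	The flow line of $-V_{\eta(y)}$ from $y$ to $z := P(y)$ is a descent path, and its work is at least $\Psi_{\eta(y)}(z) \geq 0$ by \eqref{eqn:a-priori}.
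	Continue it from $z$ by the flow line $\gamma$ of $-\nabla|\Psi|$, which is a descent path with $\xi = \Psi / |\Psi|$.
	As long as $\gamma$ remains in $\{ \rho > \ell / 4 \}$, the value of $|\Psi|$ drops by at most $2\theta a$ by \eqref{eqn:outside}, so \eqref{eqn:length} gives
	\[
		\length \big( \gamma|_{[0 , s]} \big)^{2} \leq 2\theta a s.
	\]
	Leaving this region requires length at least $\ell / 4$.
	Since $M$ is complete, $\gamma$ therefore exists and stays in the region for all $s < \ell^{2} / (32\theta a)$.
	During this time it does work at the rate $|\Psi| \geq a$, and Proposition~\ref{prop:work} yields
	\[
		\mcE(y) \geq \frac{\ell^{2}}{32\theta} \qquad \text{for every } y \in B'.
	\]

	Finally, $B' \subseteq B(o , 2\ell) \subseteq B(x , 3\ell)$, so \eqref{eqn:quadratic} and \eqref{eqn:doubling} give
	\[
		\frac{\ell^{2}}{128\theta} \vol B
		\leq \int_{B(o , 2\ell)} \mcE
		\leq 4C_{1}\ell^{2} \vol B(x , 3\ell)
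		\leq 4C_{1}\ell^{2} \Big( \frac{3}{c} \Big)^{2n} \vol B.
	\]
	By the choice of $\theta$, the right-hand side is half of the left-hand side, which is absurd.
\end{proof}

\subsection{The Properness Criterion}

We can now prove the main result.
Connected components are understood to be non-empty.

\begin{theorem}[Properness from a Single Fibre]
	\label{thm:main}
	For every $n$, there is a constant $q = q(n) > 0$ with the following property.
	Let $M$ be a complete connected K\"ahler manifold of complex dimension $n$ and non-negative Ricci curvature, and let a compact connected Lie group $G$ act on $M$ by holomorphic isometries with equivariant moment map $\Psi$.
	Then the following are equivalent:
	\begin{enumerate}[(i)]
		\item some fibre of $\Psi$ has a compact connected component;
		\item for every $o \in M$, there is a constant $C$ such that $d(o , x) \leq C(1 + |\Psi(x)|)^{q}$ for all $x \in M$;
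		\item $\Psi$ is proper.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Completeness gives (ii) $\implies$ (iii), and (iii) $\implies$ (i) is immediate.
	To prove (i) $\implies$ (ii), suppose that $\Psi^{-1}(\beta)$ has a compact component.
	A compact component of a locally compact Hausdorff space is contained in a compact open subset, so $\Psi^{-1}(\beta)$ has a non-empty compact, relatively open subset $Q$.
	It is enough to prove (ii) for one base point, and we take $o \in Q$.

	Assume first that $\beta = 0$.
	Lemma~\ref{lemma:start} and Proposition~\ref{prop:growth} give
	\[
		R \big( (1 + \theta)^{k}\delta \big) \leq 4^{k}R(\delta) < \infty \qquad \text{for every } k \geq 0.
	\]
	Given $x \in M$, take the least $k \geq 0$ with $|\Psi(x)| < (1 + \theta)^{k}\delta$.
	Then
	\[
		\rho(x) \leq 4R(\delta) \max\{ 1 , |\Psi(x)| / \delta \}^{q_{0}(n)}, \qquad
		q_{0}(n) := \frac{\log 4}{\log(1 + \theta)}.
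	\]
	As the orbit $G \cdot o$ is bounded, this proves (ii) with exponent $q_{0}(n)$.

	In general, let $\mcO \subset \mfg$ be the adjoint orbit of $-\beta$, with the invariant K\"ahler structure whose moment map is the inclusion.
	It is either a point or has positive Ricci curvature \cite[Chapter~8]{Besse}, and $\dim_{\RR}\mcO \leq \dim_{\RR} (G \cdot o) \leq 2n$.
	Thus $M \times \mcO$ is a complete K\"ahler manifold of non-negative Ricci curvature and complex dimension at most $2n$, with moment map $(x , \lambda) \mapsto \Psi(x) + \lambda$.
	Its zero fibre is homeomorphic to $G \times_{G_{\beta}} \Psi^{-1}(\beta)$, which contains the compact open subset $G \times_{G_{\beta}} (G_{\beta} \cdot Q)$.
	Applying the previous case and restricting to $M \times \{ -\beta \}$ proves (ii), with $q(n) = \max_{n \leq n' \leq 2n} q_{0}(n')$.
\end{proof}

For a proper moment map on a connected manifold, the fibres are connected and the image meets a closed Weyl chamber in a closed, convex, locally polyhedral set \cite{LMTW}.
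Under the hypotheses of Theorem~\ref{thm:main}, either every K\"ahler quotient $\Psi^{-1}(\beta) / G_{\beta}$ is therefore compact and connected, or none has a compact component.
The next two corollaries describe cases in which the first alternative holds.

\begin{corollary}
	\label{cor:extremum}
	Let $M$, $G$, and $\Psi$ be as in Theorem~\ref{thm:main}, and let $\xi \in \mfg$.
	Suppose that $\Psi_{\xi}$ has a local minimum along a compact component $F$ of its critical set.
	Then $\Psi_{\xi}$ is proper and bounded below, and $F$ is its minimum set.
	In particular, the moment map of a circle action on $M$ with compact fixed-point set is proper whenever it has a local minimum or a local maximum.
\end{corollary}

\begin{proof}
	Let $T$ be the closure of $\exp(\RR\xi)$, with moment map $\Psi_{T}$.
	Then $F$ is a component of $M^{T}$, so $\Psi_{T}$ takes a constant value $\beta$ on it.
	Since $\Psi_{\xi}$ is a Morse--Bott function, there is a neighbourhood $N$ of $F$ with $\Psi_{\xi} > \langle \beta , \xi \rangle$ on $N \setminus F$.
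	Thus $F$ is a component of $\Psi_{T}^{-1}(\beta)$, and $\Psi_{T}$ is proper by Theorem~\ref{thm:main}.

	Consequently, $\Psi_{T}^{-1}(\beta) = F$, and the image $\Pi := \Psi_{T}(M)$ is closed and convex.
	By properness, $N$ contains the preimage of a closed ball about $\beta$, of radius $r > 0$ say.
	Hence $\langle \lambda - \beta , \xi \rangle > 0$ for all $\lambda \in \Pi$ with $0 < |\lambda - \beta| \leq r$.
	Compactness of the sphere of radius $r$ and convexity of $\Pi$ now give $c > 0$ such that $\langle \lambda - \beta , \xi \rangle \geq c|\lambda - \beta|$ for all $\lambda \in \Pi$ with $|\lambda - \beta| \geq r$.
	The assertions about $\Psi_{\xi}$ follow, and a local maximum is treated by replacing $\xi$ with $-\xi$.
\end{proof}

\begin{corollary}
	\label{cor:toric}
	Let $M$ be a complete connected K\"ahler manifold of complex dimension $n$ and non-negative Ricci curvature, with an effective isometric Hamiltonian action of an $n$-dimensional torus.
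	Then the moment map is proper, and its image is closed, convex, and locally polyhedral.
\end{corollary}

\begin{proof}
	An effective torus action has a free orbit, along which the moment map is a submersion.
	Near this orbit, the fibre containing it is a manifold of real dimension $n$.
	The orbit is compact and has the same dimension, so it is a component of the fibre, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Examples}

We finish with an application to hyperk\"ahler manifolds and two examples concerning the hypotheses.

\begin{example}[Rotating Circle Actions]
	Let $M$ be a complete connected hyperk\"ahler manifold with an isometric circle action that rotates two of the K\"ahler forms and has a moment map $\Phi$ for the third.
	Suppose that $\Phi$ attains its minimum on a compact set.
	Since $M$ is Ricci-flat, Corollary~\ref{cor:extremum} shows that $\Phi$ is proper, so the symplectic cut below each regular level is a compact orbifold.
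	No presentation of $M$ as a quotient or a moduli space is needed.
\end{example}

\begin{example}[A Cusp]
	Equip $\RR^{2}$ with the complete metric $dr^{2} + h(r)^{2}d\vartheta^{2}$, where $h$ is smooth and positive for $r > 0$, equals $r$ near zero, and equals $r^{-p}$ for large $r$, with $p > 1$.
	Rotation has the moment map $\Phi = \int_{0}^{r} h(t) \, dt$, which has a unique minimum and compact fibres, but is bounded and hence not proper.
	The curvature is $-p(p + 1) / r^{2}$ for large $r$.
	Thus the hypothesis of Theorem~\ref{thm:main} cannot be weakened to a quadratically decaying lower Ricci bound.
\end{example}

\begin{example}[Flat Spaces]
	The circle acting on $\CC^{2}$ with weights $(1 , -1)$ has a single fixed point, but every fibre of its moment map is connected and non-compact.
	Compactness of the fixed-point set alone is therefore insufficient in Corollary~\ref{cor:extremum}.
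	On the cylinder $\RR \times S^{1}$, rotation has no fixed points, and its moment map is proper with linear growth.
	In particular, the exponent in Theorem~\ref{thm:main} cannot be smaller than one.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

On a complete K\"ahler manifold of non-negative Ricci curvature, Theorem~\ref{thm:main} reduces properness of a moment map to the compactness of one component of one fibre.
The K\"ahler condition supplies the pointwise inequalities of Proposition~\ref{prop:cut}, while the curvature enters only through the volume, Poincar\'e, and heat-kernel estimates \eqref{eqn:doubling}--\eqref{eqn:li-yau}.

Two questions remain.
First, must the moment map of a circle action on such a manifold attain its infimum whenever that infimum is finite?
Our argument needs a compact piece of some fibre as its starting point, and does not answer this.
By Corollary~\ref{cor:extremum}, a moment map with compact critical set that is bounded below can fail to be proper only if it has no local extremum at all.

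Second, the exponent $q(n)$ produced by Proposition~\ref{prop:growth} is large, whereas we know of no proper moment map in this setting that grows more slowly than linearly.
It is natural to ask whether Theorem~\ref{thm:main} holds with $q = 1$, in analogy with the linear lower bound of Calabi and Yau for volume growth.

\end{document}
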